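# Static structures of strained carbon chains: existence of bi-structures and their critical strain in a quantum model with van der Waals forces

Claude

*Autonomous unpublished manuscript*

Chechin and Lapina found by DFT modeling that strained carbon chains of $N\le26$ atoms possess inhomogeneous bi-structures, i.e. stable states with one long bond, which appear abruptly above a critical strain $\eta_c$. They argued that this phenomenon is universal and left its scaling with $N$ open. In the present work, we prove that bi-structures exist for every $N\ge3$ in tight-binding chains with arbitrary electron filling and Hubbard-type correlations, with or without van der Waals attraction between all atoms. For polyyne with independent electrons, we determine the critical elongation of the low-energy bi-structures up to an error bounded uniformly in $N$, for every position of the long bond. For the central bond,
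$$\eta_c=\tfrac65\,(\chi C/a^8)^{1/6}N^{-5/6}+O(1/N),$$
where $a$ is the mean bond length, $\chi$ is the compliance per bond and $C$ is the van der Waals coefficient. The exponent becomes $-6/7$ near the chain ends, and the law becomes $(\ln N)/N$ for exponentially decaying forces. The parity effect contributes only to the remainder.

## 1. Introduction

Monoatomic carbon chains (carbynes) occur as cumulene, with equal bonds, and as polyyne, with alternating ones. Their behavior under tension is studied mainly with the aid of the density functional theory (DFT), see, for example, [1].

In [2], Chechin and Lapina described a *bi-structure* of the strained nearest-neighbor Lennard-Jones (L-J) chain, which has one long bond and equal short ones. In [3], they found *inhomogeneous* bi-structures in DFT calculations for carbon. These appear by a hard bifurcation, at a strain that depends on the parity of $N/2$, and the attraction of the two subchains was attributed to van der Waals forces. In [4], the calculations were extended to boron and to structures with two long bonds. The argument for universality in these papers rests on the nearest-neighbor force balance.

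Much is known about classical chains. The states with one broken bond and their turning point were studied for nearest-neighbor forces in [5, 6]. Fractured equilibria with many-neighbor pair forces were analyzed in [7], and the instability of several breaks is also known [5–7]. The fractured state becomes the *global* minimum at strains of order $N^{-1/2}$ [8–10]. This threshold differs from $\eta_c$, at which a *local* minimum appears.

For quantum rings, dimerization was proved in [11, 12]. The exponential localization of kinks in the infinite chain was proved in [13]. These works do not treat broken chains.

In the present work, we prove the existence of bi-structures in a quantum model and find the sharp asymptotics of $\eta_c$, with all bonds relaxed. We are not aware of an earlier determination of this threshold for a chain with quantum electrons or with forces of infinite range.

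## 2. Some details of the model

We consider atoms $x_1<\dots<x_N$ on a line, with bonds $r_i=x_{i+1}-x_i$ and fixed length $L=\sum r_i$. The energy is
$$E(r)=\sum_i V(r_i)+E_{\rm el}(r)+\sum_{l-j\ge2}W(x_l-x_j),\qquad W(x)=-Cx^{-s},\tag{1}$$
where $C\ge0$ and $s>2$. Van der Waals forces correspond to $s=6$. The term $E_{\rm el}$ is the lowest eigenvalue, at a given number of electrons, of
$$H=-\sum_i t(r_i)\sum_{\nu=1}^{2g}\big(c^\dagger_{i\nu}c_{i+1,\nu}+{\rm h.c.}\big)+H_{\rm int},\qquad t(r)=t_0e^{-\alpha r}.$$
Here $t_0,\alpha>0$, and $g$ is the number of $\pi$-orbitals per atom ($g=2$ for carbyne). The operator $H_{\rm int}$ is independent of $r$ and commutes with the electron number on each site. The Hubbard interaction is an example.

The potential $V\in C^3(0,\infty)$ has the usual shape:

- $V'<0$ for $r<r_0$ and $V'>0$ for $r>r_0$;
- $V''>0$ for $r<r_*$ and $V''<0$ for $r>r_*$, where $r_*>r_0$;
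- $r^{s+1}V'(r)\to-\infty$ as $r\to0$, and $V(\infty)=0$.

We allow two kinds of tail. For the *power tail*, $C>0$ and $V'=W'\,[1+O(1/r)]$, as for the L-J potential. For the *exponential tail*, $C=0$ and $e^{\beta r}V'(r)$ stays between two positive constants at large $r$, with $0<\beta\le\alpha$.

A bond is *long* if it exceeds $r_*$, and *short* otherwise. A *stable state* is a local minimum of $E$ at fixed $L$. A *bi-structure* is a stable state with exactly one long bond. We denote the number of this bond by $k$ and its length by $b$. Positive constants $K,c$, and those implied by $O(\cdot)$, are independent of $N$ and $k$ and may change from line to line.

We shall repeatedly *freeze the electrons*. Let $\Psi$ be an electronic ground state at $r$, and let $E^\Psi$ be (1) with $E_{\rm el}$ replaced by $\langle\Psi,H\Psi\rangle$. Then $E^\Psi\ge E$ everywhere, with equality at $r$. Hence a constrained or local minimum of $E$ at $r$ is also one of the smooth function $E^\Psi$. The tension of bond $i$ is
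$$F_i=\partial_iE^\Psi=V'(r_i)+\alpha P_i\,t(r_i)+\sum_{j\le i<l,\ l-j\ge2}W'(x_l-x_j),\tag{2}$$
where $P_i$ is the mean value of $\sum_\nu(c^\dagger_{i\nu}c_{i+1,\nu}+{\rm h.c.})$.

Clearly $|P_i|\le2g$. Also $P_i\ge0$, since otherwise changing the sign of all $c_{j\nu}$ with $j\le i$ would lower the energy. Thus $F_i\ge V'(r_i)$. Moreover, *all terms of $E^\Psi$ except $\sum V(r_i)$ are concave in $r$*.

## 3. Static bi-structure in the chain with correlated electrons

**Statement 1.** *For any $N\ge3$, any number of electrons and any $H_{\rm int}$, the following holds.*

(a) *A stable state has at most one long bond.*

(b) *There is a constant $B$ such that, for every $k$ and every $L\ge(N-2)r_*+B$, a bi-structure with long bond $k$ exists.*

(c) *In every bi-structure $|V''(b)|\le K/N$. If $C>0$ and $k=\lfloor N/2\rfloor$, then $b\ge cN^{1/s}$.*

By (c), any closed interval $[b_1,b_2]$ with $b_1>r_*$ is forbidden for the bonds of stable states once $N$ is large. Thus, a bond cannot open continuously along stable states. In this sense the bifurcation is *hard*.

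*Proof.* (a) Suppose there are two long bonds. As in the classical argument [5–7], lengthen one and shorten the other equally. The second variation of $E^\Psi$ is negative.

(b) Minimize $E$ at fixed $L$ under the constraints $r_i\le r_*$ for $i\ne k$. The minimum exists because $E\to\infty$ when a bond tends to zero. We have $r_k\ge B$, and we take $B>r_*$, so that $F_k>0$. Transferring length between bonds $i$ and $k$ gives $F_i\le F_k$, with equality if $r_i<r_*$.

Let $\rho$ be the shortest bond. At most $m$ pairs with $l-j=m$ pass over a given bond. If $\rho<r_*$, then (2) gives
$$0<F_k\le V'(\rho)+2g\alpha t_0+sC\rho^{-s-1}\sum_{m\ge2}m^{-s}.$$
Hence all bonds exceed a constant $r_->0$. Consequently,
$$F_k\le V'(r_k)+2g\alpha\,t(r_k)+Kr_k^{1-s},\tag{3}$$
which is less than $V'(r_*)$ for large $B$. A bond with $r_i=r_*$ would have $F_i\ge V'(r_*)>F_k$, which is impossible. No constraint is active, so we have a bi-structure.

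(c) In a bi-structure all $F_i$ equal $F_k>0$, so again $r_i\ge r_-$. Let $\kappa=\max_{r\ge r_-}V''$. Take the variation $v_k=1$, $v_i=-1/(N-2)$ for $i\ne k$, used for the L-J chain in [6]. Stability requires
$$|V''(b)|+\sum_{l-j\ge2}|W''(x_l-x_j)|\,(v_j+\dots+v_{l-1})^2\le\frac{\kappa}{N-2}.$$
This gives the first claim.

For the second, we may suppose that $N$ is large and $b<N^{1/s}$. Take the atoms lying within $b/r_*$ bonds of either end of the long bond. They form at least $cb^2$ pairs across it, each of length at most $3b$ and with $v_j+\dots+v_{l-1}\ge1/2$. Therefore $b^2\,b^{-s-2}\le K/N$. ∎

## 4. Static bi-structure in the polyyne chain

From now on $H_{\rm int}=0$, and there are $gN+q$ electrons. The fixed integer $q$ allows for electrons supplied or removed by the chain ends. Let $h$ be the $N\times N$ matrix with $h_{i,i+1}=h_{i+1,i}=t_i=t(r_i)$ and zeros elsewhere. Its eigenvalues are simple, symmetric about zero and bounded by $2t_0$. Thus $E$ is differentiable, $\partial_iE=F_i$, and
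$$0\le E_{\rm el}+g\,{\rm Tr}|h|\le2|q|t_0.\tag{4}$$
We first state the result and then derive it.

### 4.1. The critical strain

The infinite chain with alternating bonds $y,z$ has the energy per atom
$$e(y,z)=\frac{V(y)+V(z)}2-g\,\varepsilon\big(t(y),t(z)\big)+\sum_{n\ge1}\Big[W(ny+nz)+\frac{W((n+1)y+nz)+W(ny+(n+1)z)}2\Big],$$
where $\varepsilon(t,t')=\frac1{2\pi}\int_0^{2\pi}|t+t'e^{i\theta}|\,d\theta$. Our only additional assumption concerns this function of two variables.

**Polyyne condition.** The minimum $e_0$ of $e$ is attained only at $(a_1,a_2)$ and $(a_2,a_1)$, with $a_1<a_2$, and the Hessian $e''$ is positive definite there.

This condition is verified for explicit potentials in Sec. 5. We define
$$a=\frac{a_1+a_2}2,\qquad 2e''(a_1,a_2)\binom{w^{(1)}}{w^{(2)}}=\binom11,\qquad\chi=\frac{w^{(1)}+w^{(2)}}2>0.\tag{5}$$
For the power tail, the attraction of two rigid equidistant subchains is
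$$\Phi_k(b)=\sum_{i=0}^{k-1}\ \sum_{j=0}^{N-k-1}W'\big(b+(i+j)a\big).$$
For the exponential tail we put $\Phi_k(b)=e^{-\beta b}$, in any fixed unit of force. Let
$$\Lambda_k(b)=b+\chi N\,\Phi_k(b),\qquad \Delta_k=\min_{b>0}\Lambda_k(b)=\Lambda_k(b_k).\tag{6}$$
The function $\Lambda_k$ is strictly convex. The equation $\chi N|\Phi_k'(b_k)|=1$ shows that $b_k\to\infty$ uniformly in $k$. Since $\Phi_k(b)\le Kb^{1-s}$ for large $b$, we also have $b_k\le\Delta_k\le KN^{1/s}$.

The strain is $\eta=(L-L_0)/L_0$, where $L_0$ is the length of a ground state of the free chain. We say that a configuration has *excess energy at most $M$* if $E\le Ne_0+M$. Such a bound admits a broken bond and a bounded number of kinks or polarons. It excludes unboundedly many defects, which could change the natural length of the chain.

**Statement 2.** *There is $M_0$ such that for each $M\ge M_0$ one can find $K$ with the following properties, for all large $N$ and all $1\le k\le N-1$.*

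(a) *If $L-L_0\ge\Delta_k+K$, there is a bi-structure with long bond $k$ and excess energy at most $M_0$.*

(b) *If $L-L_0\le\Delta_k-K$, there is no bi-structure with long bond $k$ and excess energy at most $M$.*

(c) *Every bi-structure with excess energy at most $M$ is inhomogeneous. Apart from at most $K$ bonds, it consists of segments in which the bonds alternate between $a_1$ and $a_2$, with deviations $u_i$ such that $\sum u_i^2\le K$. If also $L-L_0\le\Delta_k+K$, then $b=b_k+O(\sqrt{b_k})$.*

Let $\eta_c(N,k)$ be the infimum of the strains at which a bi-structure with long bond $k$ and excess energy at most $M$ exists. For every $M\ge M_0$ we obtain
$$\eta_c(N,k)=\frac{\Delta_k}{Na}+O\Big(\frac1N\Big).\tag{7}$$

Formula (6) has the form of the jump-to-contact criterion for a surface held by a spring [14]. The main task is to prove that a quantum subchain, with its ends, kinks and mid-gap levels, acts as a linear spring with an error that does not grow with $N$.

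### 4.2. Structure of the low-energy states

**Lemma 1.** *For every configuration,*
$$E(r)\ge\sum_{i=1}^{N-2}e(r_i,r_{i+1})-K.\tag{8}$$

This is an estimate of chessboard type, in the spirit of the reflection positivity argument of [12]. We give a direct proof that covers open chains and the term $W$.

*Proof.* The determinant $Z(\omega)=\det(\omega+ih)$ obeys the recurrence $Z_{j+1}=\omega Z_j+t_j^2Z_{j-1}$. Hence it is the $(1,1)$ element of
$$T(0,t_1)\,T(t_1,t_2)\cdots T(t_{N-1},0),\qquad T(t,t')=\begin{pmatrix}\omega&t'\\t&0\end{pmatrix},$$
and does not exceed the product of the norms of these matrices.

The singular values $\sigma_1\ge\sigma_2$ of $T(t,t')$ satisfy $\sigma_1\sigma_2=tt'$ and $\sigma_1^2+\sigma_2^2=\omega^2+t^2+t'^2$. Therefore $|\sigma_1+\sigma_2e^{i\theta}|^2=\omega^2+|t+t'e^{i\theta}|^2$. Averaging the logarithm over $\theta$ gives
$$\ln\|T(t,t')\|=\frac1{4\pi}\int_0^{2\pi}\ln\big(\omega^2+|t+t'e^{i\theta}|^2\big)\,d\theta.$$
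We now use $|\lambda|=\frac1\pi\int_0^\infty\ln(1+\lambda^2/\omega^2)\,d\omega$, which yields Coulson's formula [15] and the bound
$${\rm Tr}|h|=\frac2\pi\int_0^\infty\ln\frac{Z(\omega)}{\omega^N}\,d\omega\le t_1+t_{N-1}+\sum_{i=1}^{N-2}\varepsilon(t_i,t_{i+1}).$$

For the pair terms we use the concavity of $W$. Let $y_1,y_2,\dots$ be consecutive bonds. A sum of $2n$ of them is the mean of the $n$ numbers $n(y_{2l-1}+y_{2l})$. A sum of $2n+1$ of them equals
$$\sum_{l=1}^n\Big\{\frac{n+1-l}{n(n+1)}\big[(n+1)y_{2l-1}+ny_{2l}\big]+\frac{l}{n(n+1)}\big[ny_{2l}+(n+1)y_{2l+1}\big]\Big\},$$
where each of the two families of weights sums to $1/2$.

Apply Jensen's inequality and sum over all pairs of atoms. Each $W$-term of $e(r_i,r_{i+1})$ then appears with at most the weight it has in $e$. Since $W\le0$, completing the weights only lowers the bound. Together with (4) and $V\ge V(r_0)$, this proves (8). ∎

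There is a matching upper bound. Take bonds alternating between $a_1$ and $a_2$, and replace the $k$-th bond by any length not less than $a_1$. We call this the *trial state*. Its matrix $h$ differs by $O(1)$ in trace norm from that of an alternating ring (with one site added if $N$ is odd). For the ring, ${\rm Tr}|h|$ is a Riemann sum equal to $N\varepsilon+O(1)$. The missing or altered pair terms amount to $O(\sum m^{1-s})=O(1)$. Hence all trial states have excess energy at most some constant $M_0$.

The function $e$ tends to $+\infty$ when either argument tends to zero, and it increases in each argument beyond $r_0$. By compactness and the polyyne condition, $e-e_0\ge c\min(1,d^2)$, where $d$ is the distance to the nearer minimum in the maximum norm.

Fix small $\delta,\gamma>0$ such that $t(y)-t(z)\ge\gamma$ whenever $|y-a_1|\le\delta$ and $|z-a_2|\le\delta$. Consider a configuration of excess energy at most $M$, and mark both bonds of each pair $(r_i,r_{i+1})$ with $d>\delta$. Then (8) has three consequences:

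- all bonds exceed a positive constant;
- only $O(1)$ bonds are marked;
- the other bonds form $O(1)$ *regular segments*, in each of which $r_i=\bar r_i+u_i$, with $\bar r_i$ alternating between $a_1$ and $a_2$, and

$$|u_i|\le\delta,\qquad\sum u_i^2\le K.\tag{9}$$

### 4.3. Hooke's law with a bounded error

The estimate (9) fixes the length of a subchain only to $O(\sqrt N)$, which is much larger than $\Delta_k$. The next lemma removes this difficulty.

**Lemma 2.** *Let the excess energy be at most $M$. Let $I$ be a set of consecutive short bonds that all carry the same tension $F$. Then*
$$\sum_{i\in I}r_i=|I|\,(a+\chi F)+O(1),\qquad|F|\le K|I|^{-1/2}.\tag{10}$$

*Proof.* We write $D^nf[v_1,\dots,v_n]$ for directional derivatives. A direction is called *bounded* if all its components are $O(1)$.

*Step 1. Removal of the mid-gap levels.* Switch off the hopping on the marked bonds and on the $a_2$-bonds at the ends of the regular segments. What remains consists of $O(1)$ isolated sites and of blocks whose atoms are all paired by $a_1$-bonds.

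In such a block, the eigenvalues of the $a_1$-part exceed the norm of the $a_2$-part, in modulus, by at least $\gamma$. So the block has no spectrum in $(-\gamma,\gamma)$. We changed $h$ by a matrix of bounded rank, and therefore $h$ has only $O(1)$ eigenvalues in this interval.

Choose a smooth function $\varphi$ of compact support with $\varphi(\lambda)=|\lambda|$ for $\gamma\le|\lambda|\le2t_0$. Let $\tilde E$ be (1) with $E_{\rm el}$ replaced by $-g\,{\rm Tr}\,\varphi(h)$. Since ${\rm Tr}\,h=0$, we have $E_{\rm el}=\sum_j(f_j-g)\lambda_j$, where $f_j$ is the occupation of the level $\lambda_j$. For all but $O(1)$ levels, $f_j-g=-g\varphi'(\lambda_j)$. Each level has a bounded derivative in a bounded direction $v$, so
$$DE[v]=D\tilde E[v]+O(1).\tag{11}$$

*Step 2. Bounds independent of the size.* For $n=1,2,3$ and $\sum_j1/p_j=1$,
$$\big|D^n{\rm Tr}\,\varphi(h)[X_1,\dots,X_n]\big|\le K\prod_j\|X_j\|_{p_j},\tag{12}$$
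with Schatten norms on the right. Indeed, write $\varphi(h)=\int\hat\varphi(\tau)e^{i\tau h}d\tau$. Duhamel's formula and Hölder's inequality give (12) with $K=\int|\tau|^n|\hat\varphi|\,d\tau$.

A nearest-neighbor matrix on a chain or ring with entries $v_i$ has Schatten norm at most $2\|v\|_{\ell^p}$. The derivatives of $t(r)$ are bounded. Hence (12) also holds in the variables $r_i$, with $\ell^p$ norms.

The same bound holds for the pair terms. For pairs of range $m=l-j$ we have $|W^{(n)}|\le Km^{-s-n}$, while the sums of $m$ consecutive components of $v$ have norm at most $m\|v\|_{\ell^p}$. For the $V$-terms in a regular segment the bound is obvious.

We also need to cut and join chains. Switching one hopping on or off changes $h$, and its derivatives in bounded directions, by $O(1)$ in trace norm. By (12), this changes the first and second derivatives of ${\rm Tr}\,\varphi(h)$ in bounded directions by $O(1)$. Likewise, dropping all pair terms that pass over a given bond changes such derivatives by $O(\sum m^{1-s})=O(1)$.

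*Step 3. The ideal segment.* Let $J$ be the intersection of $I$ with a regular segment. Discarding $O(1)$ bonds, we may assume that $J$ joins an even number $n\ge4$ of atoms. Let $\tilde E_J$ be the energy $\tilde E$ of these atoms alone. On $J$ put $w_i=w^{(1)}$ or $w^{(2)}$ according as $\bar r_i=a_1$ or $a_2$, and put $w_i=0$ elsewhere. We claim that, for bounded $v$,
$$D\tilde E_J(\bar r)[v]=O(1),\qquad D^2\tilde E_J(\bar r)[w,v]=\sum_{i\in J}v_i+O(1).\tag{13}$$

By Step 2, we may evaluate the pair terms in the infinite alternating chain and the electronic term on the alternating ring of $n$ atoms. For bonds $(y,z)$ near $(a_1,a_2)$, the levels of the ring are $\pm|t(y)+t(z)e^{4\pi il/n}|$, $l=1,\dots,n/2$. They lie where $\varphi(\lambda)=|\lambda|$. So ${\rm Tr}\,\varphi$ is a Riemann sum equal to $n\varepsilon+O(1)$, and the same holds for its first two derivatives in $y,z$.

By translation symmetry, the derivative of the energy with respect to one $y$-bond is then $2\partial_ye+O(1/n)$. For one $z$-bond it is $2\partial_ze+O(1/n)$. These relations may be differentiated once more in $y,z$. At $(a_1,a_2)$ we have $\nabla e=0$, and (5) gives (13).

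*Step 4. The actual segment.* We test the equilibrium equations $\partial_iE=F$ with the vector $w$. Using (11), cutting out $J$, and expanding in $u$, we find
$$F\sum_{i\in J}w_i=D\tilde E_J(\bar r+u)[w]+O(1)=\sum_{i\in J}u_i+O\Big(1+\sum_{i\in J}u_i^2\Big).$$
Here we used (13), and bounded the Taylor remainder by Step 2 with exponents $(\infty,2,2)$. By (9), the error is $O(1)$.

Now $\sum_Jw_i=\chi|J|+O(1)$ and $\sum_J\bar r_i=a|J|+O(1)$, while $F=O(1)$ by (2). Summing over the $O(1)$ sets $J$ gives the first relation (10). The second follows from it, because $|\sum_Ju_i|\le K|I|^{1/2}$ by (9). ∎

A ground state of the free chain exists and has all $r_i\le r_0$, since $F_i\ge V'(r_i)$. Its tension is zero and its excess energy is at most $M_0$. Thus Lemma 2 gives $L_0=Na+O(1)$.

### 4.4. The force equation

**Lemma 3.** *Let the excess energy be at most $M$. Let all bonds except the $k$-th be short and carry the same tension $F$, and put $b=r_k$. Then $|F|\le KN^{-1/2}$ and*
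$$L-L_0=b+\chi NF+O(1).\tag{14}$$
*There is a constant $K_1=K_1(M)$ such that, for large $N$ and $b$,*
$$(1-K_1N^{-1/2})\,\Phi_k(b+K_1)\le F_k\le(1+K_1N^{-1/2})\,\Phi_k(b-K_1).\tag{15}$$

*Proof.* Lemma 2 for the longer subchain bounds $F$. Applied to both subchains, it gives (14).

For the exponential tail, (15) follows directly from (2), because $\beta\le\alpha$.

For the power tail, count the atoms outward from the long bond, starting from zero on each side. By Lemma 2, the distance between atom $i$ on the left and atom $j$ on the right is $b+(i+j)(a+\chi F)+O(1)$. It lies between the two numbers
$$(1\pm\chi|F|/a)\,\big[b\pm K_1+(i+j)a\big].$$
Since $W'$ is a decreasing power, this gives (15) term by term for $i+j\ge1$. The remaining term of (2) is $V'(b)+\alpha P_kt(b)=W'(b)[1+O(1/b)]$. It lies between $W'(b+K_1)$ and $W'(b-K_1)$ if $K_1$ is large enough. ∎

*Proof of Statement 2.* (a) Put $b'=b_k+K_1(M_0)$. Minimize $E$ at fixed $L$ under the constraints $r_k\ge b'$ and $r_i\le r_*$ for $i\ne k$. Since $\Delta_k\ge b_k$, the trial state of length $L$ is admissible when $K$ is large. So the minimizer has excess energy at most $M_0$, and its bonds are bounded below.

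Length can always be transferred to bond $k$, whence $F_i\le F_k$. By (3), $F_k<V'(r_*)$ for large $N$. As in Sec. 3, no short bond equals $r_*$. Therefore the short bonds carry a common tension $F\le F_k$.

Suppose that $r_k=b'$. Then (14) and (15) give
$$L-L_0\le b_k+(1+K_1N^{-1/2})\,\chi N\Phi_k(b_k)+O(1)=\Delta_k+O(1),$$
because $\Delta_k=O(N^{1/s})$ and $s>2$. The error term does not depend on $L$, so this contradicts the hypothesis when $K$ is large. Hence no constraint is active, and the minimizer is a bi-structure.

(b) In a bi-structure, $F=F_k\ge V'(b)$. Since $F=O(N^{-1/2})$ and $b>r_*$, the length $b$ is large for large $N$. Then (14) and (15) give
$$L-L_0\ge(1-K_1N^{-1/2})\,\Lambda_k(b+K_1)-O(1)\ge\Delta_k-O(1).\tag{16}$$

(c) The structure of the subchains is given by (9). If $L-L_0\le\Delta_k+K$, then (16) shows that $\Lambda_k(b+K_1)\le\Delta_k+O(1)$. For the exponential tail this gives $b=b_k+O(1)$.

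For the power tail and large $b$, each $|\Phi_k^{(n)}(b)|$ with $n=1,2$ is comparable to
$$\min(k,b/a)\,\min(N-k,b/a)\,b^{-s-1-n}.$$
The lower bound comes from the terms with $i,j\le b/a$. The upper bound follows from $[b+(i+j)a]^2\ge(b+ia)(b+ja)$. As $\Phi_k''$ decreases and $\chi N|\Phi_k'(b_k)|=1$, we get $\Lambda_k''\ge c/b_k$ on $(0,2b_k]$. By convexity, $|b-b_k|=O(\sqrt{b_k})$. ∎

## 5. Some properties of bi-structures of carbon chains

**Dependence on $N$.** Consider the power tail, with both subchains containing a fixed fraction of the atoms. Comparison of the double sum with an integral gives
$$G(b)-O(N^{1-s})\le\Phi_k(b)\le G(b-2a),\qquad G(b)=\frac{C}{(s-1)a^2b^{s-1}}.$$
A bounded shift of the argument changes $\Delta_k$ only by $O(1)$, and so does the term $O(N^{1-s})$. Minimizing $b+\chi NG(b)$, we obtain
$$\Delta_k=\frac s{s-1}\Big(\frac{\chi CN}{a^2}\Big)^{1/s}+O(1).$$

For fixed $k$, the same argument applies with $G(b)=kC/(ab^s)$ and a shift of at most $ka$. It gives
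$$\Delta_k=\frac{s+1}s\Big(\frac{sk\chi CN}a\Big)^{1/(s+1)}+O(k).$$
For the exponential tail, $\Delta_k=\beta^{-1}\ln N+O(1)$. Table 1 collects the resulting laws.

**Table 1.** Critical strain, up to $O(1/N)$

| Interaction | Position of the long bond | $\eta_c$ |
|---|---|---|
| van der Waals, $s=6$ | central, or at any fixed fraction of the chain | $\frac65(\chi C/a^8)^{1/6}\,N^{-5/6}$ |
| van der Waals, $s=6$ | $k$-th from an end, $k$ fixed | $\frac76(6k\chi C/a^8)^{1/7}\,N^{-6/7}$ |
| exponential | any | $\ln N/(\beta aN)$ |

Keeping only the nearest pair in $\Phi_k$, as in the L-J model of [2–4], would give the exponent $-7/8$. So the distant pairs change the scaling law itself. They also make the position of the long bond matter: in a long chain, bi-structures with the long bond near an end appear before the symmetric one.

**Parity effect.** Statement 2 holds for all parities of $N$ and $k$ and for every fixed $q$. Hence the branches of $\eta_c$ with even and odd $N/2$, of the kind found in [3], have the same leading term in this model. Their difference is $O(1/N)$ and their ratio tends to one.

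**Coexistence of two minima.** Shortening the long bond of a bi-structure to $r_0$ lowers $E$ by at least $V(r_*)-V(r_0)$. So every bi-structure lies at least this much above the ground state of the free chain. On the other hand, stretching all bonds of that ground state equally costs at most $K(L-L_0)^2/N$, as is seen by freezing the electrons. For $0\le\eta<cN^{-1/2}$, the global minimum therefore has only short bonds.

For $\eta>KN^{-1/2}$, the global minimum has excess energy at most $M_0$. If all its bonds were short, (9) would give $L=Na+O(\sqrt N)$. For large $K$ it is therefore a bi-structure.

Thus the bi-structure is born as a *metastable* state and coexists with the intact chain. It becomes preferable only at the much larger strain of order $N^{-1/2}$, the scale known for classical chains [8–10]. The same order of events was seen for $N=16$ in [3].

**Two long bonds.** By Statement 1(a), structures with two long bonds, such as those considered in [4], cannot be local minima of (1) when all longitudinal displacements are allowed.

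**Self-consistency.** Let $q=0$. The density matrix $g(1-{\rm sign}\,h)$ has diagonal elements $g$ for all bond lengths, by the Coulson–Rushbrooke theorem [16]. Add to the electronic functional any nonnegative function of the site charges and positions that vanishes for neutral atoms. This density matrix minimizes both terms, so $E_{\rm el}$ is unchanged. Statement 2 therefore also holds for the version of our model with self-consistent charges, of the type used in density-functional tight binding [17].

**Explicit potentials.** Let us verify the polyyne condition for the Morse potential
$$V(r)=\mu\big[(t(r)-\tau)^2-\tau^2\big],\qquad\tau=t(r_0),\qquad\mu>0,$$
with $C=0$. In the variables $t_i$ this is the functional of Kennedy and Lieb [11], and the following convexity argument is of the kind they used. With $X=(t+t')/2$ and $Y=|t-t'|/2$,
$$e=\mu(X^2+Y^2-2\tau X)-\frac{4g}\pi\int_0^{\pi/2}\sqrt{X^2\cos^2\theta+Y^2\sin^2\theta}\;d\theta.$$
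As a function of $(X^2,Y^2)$, this expression grows at infinity and has a positive definite Hessian in the open quadrant. Its inward derivative on both axes is $-\infty$. So it has a unique minimum, which is nondegenerate and has $X,Y>0$.

Only the term $-2\mu\tau X$ breaks the symmetry between $X$ and $Y$. Hence $X\ge Y$ at the minimum, and stationarity excludes equality. Thus $t$ and $t'$ are positive and distinct. Stationarity also gives $t,t'\le\tau+g/\mu$. The polyyne condition therefore holds whenever $g/\mu<t_0-\tau$, which merely ensures positive bond lengths.

Adding a steep convex repulsive core supported in $r<a_1/2$ gives an admissible model with an exponential tail. Adding instead a small L-J potential with the same inflection point, together with the corresponding $W$, gives an admissible model with $s=6$ and $C>0$. In the latter case $e$ changes by $C$ times a smooth function that is bounded below. For small $C$, the minimum remains unique up to exchange and nondegenerate, by compactness and the implicit function theorem.

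## 6. Conclusion

Inhomogeneous bi-structures were found numerically in [3, 4] for short chains. In the present paper, we have proved that bi-structures exist for every $N\ge3$ in a wide class of quantum chains, including those with correlated electrons, and that their appearance in long chains is necessarily abrupt. For polyyne with independent electrons, we have proved their inhomogeneity and found the critical strain (7) to accuracy $O(1/N)$ for every position of the long bond.

These results concern the tight-binding energy (1) and longitudinal displacements. We have not proved them for the continuum Kohn–Sham equations, and (7) refers to states of bounded excess energy. The formula is asymptotic. The critical elongations tabulated in [3] lie between about one half and one bond length and tend to decrease with $N$. They are of the order of our remainder, so a numerical test of the growth laws found here requires much longer chains.
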